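\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\kk}{\mathbf k}
\newcommand{\vf}{\mathfrak X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\title{Moment Maps in the Lie World: a Short Proof of Naef's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of Naef's theorem that, in Kontsevich's Lie world, the Poisson structures of a gauge class form a single orbit and are classified by their moment maps. The main observation is that a Poisson structure has a moment map as soon as a certain linear system over the free associative algebra is solvable. The proof works over any field of characteristic zero and needs no normal form for the Poisson structure.
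\end{abstract}

\section{Introduction}

Naef \cite{N} linearized the quasi-Poisson structure on the moduli space of flat connections on a punctured sphere by means of a general theorem about free Lie algebras. It says that a Poisson structure is determined within its gauge class by its moment map, that the class is a single orbit of a group of automorphisms, and which moment maps occur. His proof first develops the gauge theory without using the moment map. This takes a faithfulness lemma for specialization to $\mathfrak{sl}(N)$, a Weinstein splitting theorem, an injectivity lemma proved with Hopf modules, and a dg Lie algebra structure on forms, whose Maurer--Cartan elements are then classified. Closed two-forms are brought in through a group cocycle and a Moser flow. There are direct arguments in special cases, namely by Massuyeau and Turaev \cite{MT} in the symplectic case and by Alekseev, Kawazumi, Kuno and Naef \cite[\S5.1]{AKKN} for the double bracket of a surface. We know of no other proof of the general statement.

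Here the moment map is used from the start, and none of these tools is needed. The differential of a moment map solves a linear system $\theta P=x$, where $P$ is the matrix of the bivector field. Solvability of this system survives a gauge transformation, and the Jacobi identity forces the solution to be exact. This gives existence, uniqueness and injectivity together. For transitivity it is then enough to move moment maps instead of bivector fields, which can be done one length at a time. We take from the literature only the Schouten calculus that is needed to state the theorem. The result is Theorem~\ref{thm:main}. Remarks~\ref{rem:group} and~\ref{rem:coord} compare it with the formulation in \cite{N}, where the description of the image depends on the choice of coordinates.

\section{Lie spaces}

We fix notation, following \cite{K,N}. Let $\kk$ be a field of characteristic zero. Free algebras are completed with respect to word length, and all maps are continuous. Let $L$ be the free Lie algebra on $x_1,\dots,x_n$, and let $L^{\geq m}$ consist of the series with terms of length at least $m$. Let $A\supset L$ be the free associative algebra, and let $*$ be its antipode, so that $f^*=-f$ for $f\in L$. The adjoint action of $a\in A$ is written $a\cdot b$. The row $(x_1,\dots,x_n)$ is denoted by $x$.

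Adjoining odd generators of degree one gives free Lie superalgebras $L(x,dx)$ and $L(x,\partial)$. An element of degree one of $L(x,dx)$ has the form $\theta\cdot dx=\sum_i\theta_i\cdot dx_i$ for a row $\theta\in A^n$. The row is unique, because $\theta_i\,dx_i$ is the part of the associative expansion that ends in $dx_i$. The same holds with $\partial$ in place of $dx$. Induction on brackets, using $d[f,g]=f\cdot dg-g\cdot df$, shows that for $f\in L$
\begin{equation}\label{eq:fox}
df=\theta\cdot dx\quad\Longrightarrow\quad f=\sum_i\theta_ix_i .
\end{equation}
If $\iota$ is the odd derivation $dx_i\mapsto x_i$, $x_i\mapsto0$, then $d\iota+\iota d$ multiplies each word by its length. So closed elements of $L(x,dx)$ are exact.

The spaces $\Omega$ of forms and $\vf$ of polyvector fields are the targets of the universal graded symmetric invariant pairings $\langle\,,\rangle$ on $L(x,dx)$ and $L(x,\partial)$. Invariance gives $\langle a\cdot b,c\rangle=\langle b,a^*\cdot c\rangle$ for $a\in A$. The first variation of $h\in\vf$ is uniquely of the form $\sum_z\langle h_z,\delta z\rangle$, where $z$ runs over the generators and $h_z\in L(x,\partial)$. The formulae
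\[
[h,x_i]=h_{\partial_i},\qquad [h,\partial_i]=-h_{x_i}
\]
define a derivation $[h,-]$ of $L(x,\partial)$. It descends to $\vf$, where it is the Schouten bracket. Put $\rho=\sum_i[x_i,\partial_i]=x\cdot\partial$. We use the following standard properties of this odd version of Kontsevich's symplectic calculus \cite{K,G}.
\begin{itemize}
\item[(S1)] The Schouten bracket is a graded Lie bracket, and $h\mapsto[h,-]$ takes it to the commutator of derivations.
\item[(S2)] $[h,\rho]=0$ for all $h\in\vf$. Indeed $[h,\rho]=\sum_z[h_z,z]$, and for an extra even generator $t$ invariance gives $0=\sum_z\langle h_z,[z,t]\rangle=\langle\sum_z[h_z,z],t\rangle$.
\item[(S3)] The bracket and $\rho$ do not depend on the coordinates. That is, $\Aut(L)$ acts on $L(x,\partial)$ and $\vf$ by cotangent lifts and preserves both. The infinitesimal action of $X\in\Der(L)=\vf^1$ is $[X,-]$.
\end{itemize}

\subsection{Poisson bivector fields}

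By invariance of the pairing, a bivector field can be written as
\[
\Pi=\tfrac12\sum_{i,j}\langle P_{ij}\cdot\partial_j,\partial_i\rangle,\qquad P_{ij}\in A,\quad P_{ji}=-P_{ij}^* .
\]
Then $[\Pi,x_i]=\sum_jP_{ij}\cdot\partial_j$, so $\Pi$ and its \emph{matrix} $P$ determine each other. Two-forms are identified with their matrices in the same way. Let $(-)^\Pi\colon L(x,dx)\to L(x,\partial)$ be the homomorphism $x_i\mapsto x_i$, $dx_i\mapsto[\Pi,x_i]$. It induces a map $\Omega\to\vf$. Substitution shows that $(\theta\cdot dx)^\Pi=(\theta P)\cdot\partial$, and that $\sigma^\Pi$ has matrix $-P\sigma P$ for $\sigma\in\Omega^2$. The vector fields $\alpha^\Pi$ with $\alpha\in\Omega^1$ are the derivations
\begin{equation}\label{eq:Xa}
X_a\colon x_j\longmapsto\sum_iP_{ji}\cdot a_i,\qquad a\in L^n,
\end{equation}
where $\alpha=-\sum_i\langle a_i,dx_i\rangle$.

From now on $\Pi$ is \emph{Poisson}, that is, $[\Pi,\Pi]=0$. Then $[\Pi,-]$ squares to zero by (S1), and a check on generators gives
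\begin{equation}\label{eq:chain}
[\Pi,\beta^\Pi]=(d\beta)^\Pi\qquad\text{for $\beta$ in $L(x,dx)$ or in $\Omega$.}
\end{equation}

The subscript $0$ denotes the constant term of a matrix. The matrix $P_0$ is a skew form on $V=L/L^{\geq2}$. Let $Z$ be its kernel and $r$ its rank. After a linear change of coordinates $P_0=\diag(J,0)$ with $J\in\GL_r(\kk)$, and $x_{r+1},\dots,x_n$ span $Z$. For any matrix $M$ over $A$, let $\bar M$ be the upper left $r\times r$ block of $M_0$.

\begin{Def}
The \emph{gauge class} $\cP$ of $\Pi$ is the set of Poisson structures $\Pi'=\Pi+\sigma^\Pi$ with $\sigma\in\Omega^2$ and $1-P_0\sigma_0$ invertible.
\end{Def}

The matrix $P'=(1-P\sigma)P$ of $\Pi'$ has constant term $\diag((1-J\bar\sigma)J,0)$. The invertibility condition therefore says exactly that $P_0'$ has rank $r$.

The group in the theorem integrates the vector fields $X=\alpha^\Pi$. If the linear part of $X$ is nilpotent, then $e^X\in\Aut(L)$ is defined. If $X$ is diagonalizable with integer eigenvalues on every $L/L^{\geq N}$, then for $s\in\kk^\times$ there is an automorphism $s^X$ acting by $s^m$ on the $m$-eigenspace.

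\begin{Def}
Let $G\subset\Aut(L)$ be the group generated by these $e^X$ and $s^X$, closed up under limits with respect to word length.
\end{Def}

\begin{Lem}\label{lem:inv}
The group $G$ preserves $\cP$.
\end{Lem}

\begin{proof}
Let $S=\{\sigma^\Pi\mid\sigma\in\Omega^2\}$. This is a continuous linear image of a product of finite-dimensional spaces, so it is closed. Let $X=\alpha^\Pi$ and $\tau=d\alpha$. By \eqref{eq:chain}, $[X,\Pi]=-\tau^\Pi$, which lies in $S$ and has matrix $P\tau P$. By (S1),
\[
[X,(dx_i)^\Pi]=[\Pi,X(x_i)]+[[X,\Pi],x_i]=\Bigl(d(X(x_i))+\sum_j(P\tau)_{ij}\cdot dx_j\Bigr)^{\Pi}.
\]
Let $D$ be the derivation of $L(x,dx)$ that sends $x_i$ to $X(x_i)$ and $dx_i$ to the expression in large parentheses. Then $[X,\sigma^\Pi]=(D\sigma)^\Pi$, and so $[X,\Pi+S]\subset S$.

Modulo any given length, $e^X$ and $s^X$ act on $\vf^2$ as polynomials in $[X,-]$ with constant term $1$. (For $s^X$, take eigenvectors of $X$ as coordinates and interpolate $m\mapsto s^m$.) Hence $G$ preserves the closed set $\Pi+S$. The Poisson condition and the rank of the constant term are preserved by all automorphisms.
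\end{proof}

\begin{Lem}\label{lem:lin}
For every $g\in\GL_r(\kk)$, some element of $G$ has linear part $\diag(g,1)$.
\end{Lem}

\begin{proof}
The upper left $r\times r$ block $B$ of $P$ is invertible over $A$, since $B_0=J$. Fix $p,q\leq r$. Put $a_i=(B^{-1})_{ip}\cdot x_q$ for $i\leq r$ and $a_i=0$ for $i>r$. By \eqref{eq:Xa}, $X=X_a$ satisfies
\[
X(x_j)=\delta_{jp}\,x_q\quad(j\leq r),\qquad X(x_j)=c_j\cdot x_q\quad(j>r),
\]
where $c_j\in A$ has no constant term. So the linear part of $X$ is a matrix unit. If $p\neq q$, the linear parts of the $e^{tX}$ are the corresponding transvections. If $p=q$, then $X$ is the derivation that counts the letters $x_p$, plus a derivation that strictly increases their number. Hence $X(X-1)\cdots(X-N)=0$ on $L/L^{\geq N}$. So $s^X$ is defined, and its linear part multiplies $x_p$ by $s$. These transvections and dilations generate $\GL_r(\kk)$.
\end{proof}

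\begin{Rem}
For $p=q$ this $X$ is a formal analogue of the Euler-like vector fields of Bursztyn, Lima and Meinrenken \cite{BLM}.
\end{Rem}

\subsection{Moment maps}

\begin{Def}
A \emph{moment map} for $\Pi$ is an element $\mu\in L$ with $[\Pi,\mu]=\rho$.
\end{Def}

If $d\mu=\theta\cdot dx$, this condition reads $\theta P=x$. The key point is that any solution of this linear system comes from a moment map.

\begin{Lem}\label{lem:key}
Let $\Pi$ be any Poisson structure, with matrix $P$, and suppose that $\theta P=x$ for some row $\theta\in A^n$. Then $\Pi$ has exactly one moment map, namely $\sum_i\theta_ix_i$.
\end{Lem}

\begin{proof}
We first show that $(-)^\Pi$ is injective on $L(x,dx)$. Applying the antipode to $\theta P=x$ gives $\sum_iP_{ji}\theta_i^*=x_j$. Let $u$ be an odd generator, and compose $(-)^\Pi$ with the substitution $x_i\mapsto x_i$, $\partial_i\mapsto\theta_i^*\cdot u$. The composite is
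\[
x_j\longmapsto x_j,\qquad dx_j\longmapsto x_ju-ux_j .
\]
This is injective even on the free associative algebra. Indeed, order words by length and then lexicographically, with $x_1<\dots<x_n<u$. The smallest word in the image of a word $w$ is obtained by replacing each $dx_j$ with $x_ju$, and it determines $w$.

Now $(\theta\cdot dx)^\Pi=\rho$. By \eqref{eq:chain} and (S2),
\[
\bigl(d(\theta\cdot dx)\bigr)^\Pi=[\Pi,\rho]=0 .
\]
So $\theta\cdot dx$ is closed, and hence equals $d\mu$ for some $\mu\in L$. This $\mu$ is a moment map. Any moment map $\nu$ satisfies $(d\nu)^\Pi=\rho$. Injectivity gives $d\nu=\theta\cdot dx$, and \eqref{eq:fox} gives $\nu=\sum_i\theta_ix_i$.
\end{proof}

\begin{Rem}
Crawley-Boevey, Etingof and Ginzburg \cite{CBEG} obtain the moment map of a closed noncommutative two-form as the primitive of a closed one-form. The second half of the proof is a Poisson counterpart of their construction. The map $dx_j\mapsto x_ju-ux_j$ is the usual realization of noncommutative forms inside tensor powers of the algebra \cite{CQ}.
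\end{Rem}

From now on $\Pi$ has a moment map $\mu$, and $d\mu=\theta\cdot dx$. Define $\pi\colon L^{\geq2}\to\Lambda^2(V/Z)$ by taking the quadratic term modulo $Z$. In coordinates, $\pi$ sends a series with quadratic term $\sum c_{ij}x_ix_j$ to the skew matrix $\bar c$. Put
\[
b(\nu)=J^{-1}+\pi(\nu-\mu),\qquad \cM=\{\nu\in\mu+L^{\geq2}\mid b(\nu)\text{ is non-degenerate}\}.
\]

\begin{Lem}\label{lem:gauge}
Every $\Pi'\in\cP$ has exactly one moment map $\mu'$. There is a matrix $\omega$ over $A$ such that
\begin{equation}\label{eq:omega}
P'=(1+P\omega)^{-1}P,\qquad \mu'=\mu+\sum_{i,j}x_i\omega_{ij}x_j .
\end{equation}
Moreover $b(\mu')$ is the inverse of $\bar P'$. In particular $\mu'\in\cM$.
\end{Lem}

\begin{proof}
We have $P'=(1-P\sigma)P$, and $1-P\sigma$ is invertible because its constant term is. Its inverse is $1+P\omega$ with $\omega=\sigma(1-P\sigma)^{-1}$. The row $\theta'=\theta(1+P\omega)=\theta+x\omega$ satisfies $\theta'P'=\theta P=x$. Lemma~\ref{lem:key}, applied to $\Pi'$, gives the unique moment map $\mu'=\sum_i\theta_i'x_i$, and this is \eqref{eq:omega}. The constant term of $(1+P\omega)P'=P$ gives $(1+J\bar\omega)\bar P'=J$. So the inverse of $\bar P'$ is $J^{-1}+\bar\omega=b(\mu')$.
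\end{proof}

\begin{Lem}\label{lem:orbit}
Every $\nu\in\cM$ lies in the orbit $G.\mu$.
\end{Lem}

\begin{proof}
All non-degenerate skew forms of size $r$ are equivalent. So Lemma~\ref{lem:lin} gives $\phi\in G$, preserving $Z$, such that the constant term of $\phi.\Pi$ is $\diag(b(\nu)^{-1},0)$. This Poisson structure lies in $\cP$ by Lemma~\ref{lem:inv}, and has moment map $\phi.\mu$ by (S3). By Lemma~\ref{lem:gauge}, $b(\phi.\mu)=b(\nu)$, that is, $\pi(\nu-\phi.\mu)=0$. Replacing $\nu$ by $\phi^{-1}.\nu$, we may assume that $\pi(\nu-\mu)=0$.

Suppose then that $\delta=\nu-\mu$ lies in $L^{\geq m}$, with $m\geq2$ and $\pi(\delta)=0$. We can write $\delta=\sum_i[x_i,a_i]$ with all $a_i\in L^{\geq m-1}$ and with $a_1,\dots,a_r\in L^{\geq2}$. The last requirement is automatic for $m\geq3$, and for $m=2$ it can be met because the quadratic term of $\delta$ lies in $[Z,V]$. Since $P_{ji}$ has no constant term for $i>r$, the derivation $X=X_a$ has no linear part. So it strictly increases length. Moreover,
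\[
X(\mu)=\sum_j\theta_j\cdot X(x_j)=\sum_i(\theta P)_i\cdot a_i=\sum_i[x_i,a_i]=\delta .
\]
Hence $e^{-X}.\nu\equiv\mu$ modulo $L^{\geq m+1}$, and the step can be repeated with $m+1$ in place of $m$. The derivation used at step $m$ takes values in $L^{\geq m-1}$. The product of the exponentials therefore converges to an element of $G$ that sends $\nu$ to $\mu$.
\end{proof}

We can now prove the main theorem of \cite{N}. Non-degeneracy of $\Pi$, which is assumed there, is not needed as a separate hypothesis.

\begin{Thm}[Naef]\label{thm:main}
Let $\Pi\in\vf^2$ be a Poisson structure with moment map $\mu$.
\begin{itemize}
\item[i)] Every element of $\cP$ has exactly one moment map.
\item[ii)] The resulting map $\cP\to L$ is injective and $G$-equivariant, and $G$ acts transitively on $\cP$.
\item[iii)] The image of this map is $G.\mu=\cM$.
\end{itemize}
\end{Thm}

\begin{proof}
Part i) is in Lemma~\ref{lem:gauge}. Call the resulting map $m$. It is injective by \eqref{eq:omega}, because the series $\sum x_i\omega_{ij}x_j$ determines $\omega$, and $\omega$ determines $P'$. It is equivariant by Lemma~\ref{lem:inv} and (S3). Lemmas~\ref{lem:gauge} and~\ref{lem:orbit} give
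\[
m(\cP)\subset\cM\subset G.\mu=m(G.\Pi)\subset m(\cP).
\]
So all these sets are equal, which is iii). As $m$ is injective, also $\cP=G.\Pi$.
\end{proof}

\begin{Rem}\label{rem:group}
In \cite{N} the theorem is stated for a group $\Exp(\Omega^1_\Pi)$ that acts on $L$ by integrating $\alpha\mapsto\alpha^\Pi$. It is a prounipotent extension of $\GL_r$, where $\GL_r$ acts linearly on the symplectic coordinates of a Weinstein splitting. Its image in $\Aut(L)$ lies in $G$, because the prounipotent part consists of exponentials and $\GL_r$ is generated by transvections and dilations. So Lemma~\ref{lem:inv} applies to it. Lemma~\ref{lem:orbit} uses only lifts of elements of $\GL_r$ and convergent products of exponentials from the prounipotent part, so it applies as well. Thus the theorem and its proof hold word for word with $\Exp(\Omega^1_\Pi)$ in place of $G$.
\end{Rem}

\begin{Rem}\label{rem:coord}
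In \cite{N} the image is described as the set of $\nu\in\mu+L^{\geq2}$ whose own quadratic term $\nu_2$ is non-degenerate on $V/Z$. Write $\mu_2=\sum c_{ij}x_ix_j$. Then the class of $\nu_2$ is $b(\nu)+e$, where $e=\bar c-J^{-1}$. So the two descriptions agree when $e=0$.

This is the case in the coordinates of a Weinstein splitting. Indeed, the constant and linear terms of $\theta P=x$ are $\theta_0P_0=0$ and $\theta_0P_1+xcP_0=x$, where $P_1$ is the linear term of $P$. They give $\bar cJ=1$ whenever $P_{ij}$ has no linear term for $i>r\geq j$.

When $e\neq0$ the description in \cite{N} has to be replaced by ours, since there is then a degenerate skew matrix $b$ with $b+e$ non-degenerate. This can happen. The sum of the constant symplectic structure in $p,q$ and the linear structure with matrix $(z)$ has moment map $\mu=[p,q]+z$, and in the coordinates $p,q,\mu$ one has $\mu_2=0$. The set $\cM$, being an orbit, does not depend on coordinates.
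\end{Rem}

\begin{Rem}
The formulae \eqref{eq:omega} appear in \cite{N}, up to signs, and the first is the gauge transformation of \v Severa and Weinstein \cite{SW}. The successive correction in Lemma~\ref{lem:orbit} is the familiar one used to construct symplectic expansions \cite{M}. What differs from \cite{N} is that Lemma~\ref{lem:key} produces the moment maps before transitivity is known, so that transitivity can be checked on them.
\end{Rem}

The description of $\cP$ by closed two-forms in \cite{N} now follows from the theorem. The computation below is essentially a lemma of Drinfeld \cite{Dr}.

\begin{Cor}
The formulae \eqref{eq:omega} give a bijection between $\cP$ and the closed two-forms $\omega$ with $1+P_0\omega_0$ invertible.
\end{Cor}

\begin{proof}
The homotopy $\iota$ descends to $\Omega$, so the closed two-forms are the forms $\omega=d\sum_i\langle a_i,dx_i\rangle$ with $a\in L^n$. If $da_i=\sum_ja_{ij}\cdot dx_j$, then $\omega_{ij}=a_{ij}-a_{ji}^*$. By \eqref{eq:fox} and its image under the antipode,
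\[
\sum_{i,j}x_i\omega_{ij}x_j=\sum_ix_ia_i-\sum_ja_jx_j=\sum_i[x_i,a_i].
\]
So $\omega\mapsto\nu=\mu+\sum x_i\omega_{ij}x_j$ is a bijection from closed two-forms onto $\mu+L^{\geq2}$. Since $b(\nu)=J^{-1}(1+J\bar\omega)$, we have $\nu\in\cM$ exactly when $1+P_0\omega_0$ is invertible. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Kirillov--Kostant--Souriau structure}

In this case $P=\diag(x_1,\dots,x_n)$, $\mu=\sum_ix_i$ and $X_a(x_i)=[x_i,a_i]$. Since $r=0$, Lemma~\ref{lem:lin} and the first paragraph of the proof of Lemma~\ref{lem:orbit} are not needed, and $\cM=\sum_ix_i+L^{\geq2}$. For each $\nu\in\cM$, the unique element of $\cP$ with moment map $\nu$ is given by \eqref{eq:omega}, and every $\phi\in G$ with $\phi.\mu=\nu$ carries $\Pi$ to it. The case $\nu=\log(e^{x_1}e^{x_2})$ is the one used in \cite{N} to linearize the fusion product.

\end{document}
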